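\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}

\title[G-biliaison of symmetric determinantal schemes]{A short proof of the G-biliaison theorem for symmetric determinantal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} We give a short proof of Gorla's theorem that a scheme of maximal codimension defined by the minors of a symmetric matrix is G-bilinked to a linear variety. The biliaisons are ascending unless a diagonal position of the matrix has negative degree. This exception is missing from the original statement, and we prove by a counterexample that it cannot be dropped.

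\begin{center}{\bf Introduction}\end{center}

It is not known whether every arithmetically Cohen-Macaulay scheme is glicci, that is, in the G-liaison class of a complete intersection. Gaeta settled codimension two. Kleppe, Migliore, Mir\'o-Roig, Nagel and Peterson \cite{KMMNP} treated standard determinantal schemes, and Hartshorne \cite{Ha2} obtained these from linear varieties by ascending G-biliaisons. A recent preprint of Somasundaram \cite{So} answers the question for points, curves and monomial ideals.

Theorem 2.3 of Gorla's paper \cite{Go} states that every symmetric determinantal scheme is obtained from a linear variety by ascending elementary G-biliaisons. Its proof rests on a height estimate for order ideals, a criterion for being generically a complete intersection, and two lemmas on products of minors. We know of no other proof for polynomial entries. The later papers \cite{Go2,GMN} concern matrices of indeterminates.

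We keep Gorla's induction, which deletes a row and then a column as in \cite{KMMNP,Ha2}, and we replace its three ingredients by two observations. The heights are controlled by applying Krull's theorem to the matrices $M-\lambda\lambda^T$ (Section 1). Everything else is read off from a single Schur complement (Section 2). As in \cite{Go}, Cohen-Macaulayness is taken from Kutz \cite{Ku}. No result of \cite{Go} is used. These two sections give the whole proof for matrices that are graded in the usual sense.

The remaining sections concern two degenerate situations which the definition in \cite{Go} allows, but which the argument there does not reach. That argument assumes that homogeneous row and column operations can make the last diagonal entry nonzero. This may fail if the matrix has no grading, and Section 3 proves the full statement for such matrices. It also fails at a diagonal position of negative degree. In that case we still obtain G-biliaisons to a linear variety, but {\em the assertion that they can be chosen ascending is false}, as Section 4 shows. So we prove the statement of \cite{Go} for every symmetric determinantal scheme, except for the word ``ascending'' in this one case.

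\section{Symmetric matrices and their rank loci}

Let $K$ be an algebraically closed field of characteristic different from $2$, and let $R=K[x_0,\ldots,x_n]$. Throughout, $M=(F_{ij})$ is a symmetric $m\times m$ matrix over $R$. Deleting its last row gives $O$, and deleting the last column of $O$ gives $N$. We write $I_t$ for the ideal of $t\times t$ minors, and we put
$$k=m-t+1,\qquad c=\binom{k+1}{2}-1.$$

\begin{defn}
The matrix $M$ is {\em $t$-homogeneous} if its minors of size at most $t$ are homogeneous. A nonempty scheme $X\subset\PP^n$ is {\em symmetric determinantal} if $I_X=I_t(M)$ for such a matrix and $X$ has codimension $c+1$. The matrix is {\em graded} by $d_1,\ldots,d_m\in\frac12\ZZ$ if all $d_i+d_j$ are integers and each $F_{ij}$ is zero or a form of degree $d_i+d_j$.
\end{defn}

\begin{defn}
Let $X,X'\subset\PP^n$ be unmixed of codimension $c+1$. Then $X$ is obtained from $X'$ by an {\em elementary G-biliaison of height $h$} if both lie on an arithmetically Cohen-Macaulay, generically Gorenstein scheme $Y$ of codimension $c$, and
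$$I_X/I_Y\cong (I_{X'}/I_Y)(-h).$$
As in \cite{Ha1}, it is {\em ascending} if $h\geq0$. We say {\em strictly ascending} if $h>0$, which is the convention of \cite{Go2}.
\end{defn}

\begin{rmk}\label{schur}
Let $U$ be an invertible principal $e\times e$ block of a symmetric matrix $M$ over any ring. Row and column operations turn $M$ into the direct sum of $U$ and its Schur complement $M/U$. The latter is symmetric, its $s$-minors are unit multiples of $(s+e)$-minors of $M$, and $I_t(M)=I_{t-e}(M/U)$.

This allows us to remove constant entries. Suppose that $M$ defines $X$ and $F_{ij}\in K^*$, so that $t\geq2$. If no diagonal entry is in $K^*$, homogeneity of $F_{ii}F_{jj}-F_{ij}^2$ forces $F_{ii}F_{jj}=0$. So there is always an invertible principal block $U$ of size $1$ or $2$, and $M/U$ defines $X$ with the same $k$. From now on {\em the entries of $M$ vanish at the origin}.
\end{rmk}

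We use the following case of \cite[Theorem 1]{Ku}; for $I_t(M)$ see also \cite{Jo}.

\begin{thm}[Kutz]\label{kutz}
One has $\hgt I_t(M)\leq c+1$ and $\hgt I_t(O)\leq c$. If either ideal attains its bound, then its quotient ring is Cohen-Macaulay.
\end{thm}

Let $D\subset\Aff^{n+1}$ be the locus where $M$ has rank exactly $t$. For $x\in D$, the formula
$$q_x(M(x)v)=v^TM(x)v$$
defines a quadratic form on the $t$-dimensional space $\im M(x)$. It is nonzero because the characteristic is not $2$.

The next estimate is the main point of the proof. It is a symmetric analogue of a bound of Bruns \cite{Br}. Over $\mathbb C$, and under an ampleness hypothesis, Graham \cite{Gr} proved a bound of this kind by topological methods, following Ilic and Landsberg \cite{IL}.

\begin{thm}\label{dim}
If $M$ is graded, then $\dim D\leq\dim V(I_t(M))+k$, where both dimensions are taken in $\Aff^{n+1}$.
\end{thm}

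\begin{proof}
Let $D_0$ be a component of $D$. It is stable under scaling. The set
$$S=\{(x,\lambda)\ :\ x\in D_0,\ \lambda\in\im M(x),\ q_x(\lambda)=1\}$$
is a hypersurface in a vector bundle over $D_0$, so it has pure dimension $\dim D_0+t-1$. If $(x,\lambda)\in S$ and $\lambda=M(x)v$, then $M(x)-\lambda\lambda^T$ kills both $\ker M(x)$ and $v$. Hence
$$\rk\,(M(x)-\lambda\lambda^T)<t$$
on $S$, and therefore on its closure $\overline S\subset\Aff^{n+1}\times\Aff^m$. In particular $\overline S\cap\{\lambda=0\}$ lies in $V(I_t(M))$. If this intersection is nonempty, Krull's theorem gives
$$\dim V(I_t(M))\geq\dim D_0+t-1-m=\dim D_0-k.$$

It remains to see that $(0,0)\in\overline S$. Fix $x\in D_0$ and write $M(s^2x)=s^{2e}M_1(s)$, where $M_1$ is a polynomial matrix with $M_1(0)\neq0$. Here $e\geq1$, since $M(0)=0$. Choose $v\in K^m$ with $v^TM_1(0)v\neq0$. The plane curve $\rho^2v^TM_1(s)v=1$ has exactly two points with $s=0$. The map $(s,\rho)\mapsto(s^2x,\ \rho s^eM_1(s)v)$ sends these to the origin, and the rest of the curve into $S$.
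\end{proof}

\section{Biliaison to a linear variety}

In the next two propositions, $X$ is symmetric determinantal, $2\leq t<m$, and $M$ is graded with $d_m=\min d_i$.

\begin{prop}\label{heights}
After row and column operations that preserve the symmetry and the grading of $M$, one has $\hgt I_t(O)=c$ and $\hgt I_{t-1}(N)=c+1$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the space of vectors $\lambda$ whose $i$-th entry is a form of degree $d_i-d_m\geq0$. For $x\in D$ we have $x\neq0$, so evaluation $\Lambda\to K^m$ at $x$ is onto. Thus $\lambda(x)\in\im M(x)$ is a condition of codimension $k-1$ on $\Lambda$, and $q_x(\lambda(x))=0$ is one further condition. By Theorem~\ref{dim}, $\dim D\leq n-c+k$. Counting dimensions in $D\times\Lambda$, we find for general $\lambda$ that the sets
$$D_1=\{x\in D:\lambda(x)\in\im M(x)\},\quad D_2=\{x\in D_1:q_x(\lambda(x))=0\}$$
have codimension at least $c$ and $c+1$, respectively, in $\Aff^{n+1}$.

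Scale $\lambda$ so that $\lambda_m=1$. For each $i<m$, subtract $\lambda_i$ times the last row from row $i$, and do the same for columns. In the new basis $\lambda$ is the last unit vector $e_m$.

Now evaluate at a point where $\rk M\geq t$ and $\rk O<t$. Then $\rk M=t$, $\rk O=t-1$, and $Mv=e_m$ for some $v\in\ker O$. So the point is in $D_1$. If it is not in $D_2$, then $v_m=v^TMv\neq0$. In that case the last column of $O$ is a combination of the others, and $\rk N=t-1$. Since $I_t(O)\subseteq I_{t-1}(N)$, we have shown that
$$V(I_t(O))\subseteq V(I_t(M))\cup D_1,\qquad V(I_{t-1}(N))\subseteq V(I_t(M))\cup D_2.$$
This bounds the heights from below, and Theorem~\ref{kutz} bounds them from above.
\end{proof}

By Theorem~\ref{kutz}, the ideals $I_t(O)$ and $I_{t-1}(N)$ now define arithmetically Cohen-Macaulay schemes $Y$ and $X'$, and $X'$ is symmetric determinantal.

\begin{prop}\label{step}
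The scheme $X$ is obtained from $X'$ by an elementary G-biliaison of height $2d_m$ on $Y$.
\end{prop}

\begin{proof}
Let $A=R/I_Y$, and let $\fp$ be a minimal prime of $I_Y$. It has height $c$, so it contains neither $I_X$ nor $I_{X'}$. Modulo $\fp$ the symmetric matrix $N$ has rank exactly $t-1$. Hence it has a principal block $U$ of size $t-1$ that is invertible over $R_\fp$.

The Schur complement $M/U$ is symmetric of size $k$. Its $c+1$ entries on and above the diagonal generate $(I_X)_\fp$. Let $\varphi$ be the last diagonal entry. The other $c$ entries generate $(I_Y)_\fp$. So $Y$ is generically a complete intersection, and $\varphi$ is a unit.

Subtract $\varphi$ from the entry $F_{mm}$ of $M$. Over $A_\fp$ the Schur complement of $U$ becomes zero, so all $t$-minors of the new matrix vanish. For subsets $I,J\subset\{1,\ldots,m-1\}$ of size $t-1$, this says that
$$\det M_{I\cup\{m\},J\cup\{m\}}=\varphi\det N_{I,J}\qquad\text{in }A_\fp.$$
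The minors on the right generate $I_{X'}/I_Y$. Those on the left generate $I_X/I_Y$, because $M$ is symmetric. As $\fp$ varies, the elements $\varphi$ form a unit of the total quotient ring $\prod A_\fp$ of $A$. Multiplication by this unit maps $I_{X'}/I_Y$ isomorphically onto $I_X/I_Y$, and it raises the degree of each generator by $2d_m$.
\end{proof}

We can now prove the main theorem. Recall that $M$ is normalized as in Remark~\ref{schur}.

\begin{thm}\label{main}
Every symmetric determinantal scheme $X\subset\PP^n$ is obtained from a linear variety by finitely many elementary G-biliaisons. They can be chosen ascending, unless $M$ is graded with some $d_i<0$. They can be chosen strictly ascending if $M$ is graded with all $d_i>0$.
\end{thm}

\begin{proof}
Suppose first that $X$ is a complete intersection. Replace an equation of degree $e>1$ by a general linear form. Then $X$ is obtained from the new scheme by a biliaison of height $e-1$ on the scheme defined by the other equations. Repeating this, we reach a linear variety. This covers $t=1$ and $t=m$.

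Let $2\leq t<m$ and let $M$ be graded, with $d_1\geq\cdots\geq d_m$. Applying Propositions~\ref{heights} and~\ref{step} $t-1$ times, we obtain $X$ from a complete intersection by G-biliaisons of heights $2d_{m-t+2},\ldots,2d_m$. The matrices that have no grading are covered by Lemmas~\ref{class} and~\ref{tri} below.
\end{proof}

An elementary G-biliaison is a composition of two G-links \cite[Theorem 3.5]{Ha2}. This gives the following consequence.

\begin{cor}
Every symmetric determinantal scheme is glicci.
\end{cor}

\section{Matrices without a grading}

A $t$-homogeneous matrix with many zeros need not be graded. Maximal codimension leaves only one such family. For nonzero forms $a_0,\ldots,a_m$, let $T(a)$ be the symmetric tridiagonal $m\times m$ matrix with diagonal $(a_0,0,\ldots,0,a_m)$ and superdiagonal $(a_1,\ldots,a_{m-1})$.

\begin{lemma}\label{class}
Let $M$ define a symmetric determinantal scheme, with $2\leq t<m$. Then either $M$ is graded, or $t=m-1$ and $M=T(a)$ after renumbering.
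\end{lemma}

\begin{proof}
If the last row has $r$ nonzero entries, then $I_t(M)$ lies in the ideal generated by them and $I_t(N)$. Hence $\binom{k+1}2\leq r+\binom k2$. The same holds for any row, so every row has at least $k$ nonzero entries.

Form the bipartite graph on the rows and columns whose edges are the nonzero entries. Call a cycle balanced if the alternating sum of the degrees of its edges is zero.

Suppose that all cycles are balanced. Then there are integers $u_i,w_j$ with $\deg F_{ij}=u_i+w_j$ for all nonzero entries. By symmetry $\deg F_{ij}=d_i+d_j$, where $d_i=(u_i+w_i)/2$. If some $d_i+d_j$ were not an integer, $M$ would be a direct sum of two blocks. Write $k=k_1+k_2$, with $k_i$ positive and at most the size of the $i$-th block. The locus where the blocks have coranks at least $k_1$ and $k_2$ would have codimension at most $\binom{k_1+1}2+\binom{k_2+1}2<c+1$. This is impossible, so $M$ is graded.

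Otherwise take a shortest unbalanced cycle, of length $2s$. It has no chord. So the corresponding $s$-minor has two terms, of different degrees, and $s>t$. Each row of the cycle has at most $2+m-s\leq k$ nonzero entries. Equality must hold, so $s=t+1$, and any column outside the cycle is adjacent to all rows of the cycle. Such a column would decompose the cycle into $4$-cycles, which are balanced. Hence $s=m$, and the graph is a single cycle.

It follows that the nonzero entries of $M$ define on $\{1,\ldots,m\}$ either a cycle or a path with a loop at each end. In the first case the two terms of $\det M$ are equal by symmetry, a contradiction. The second case is $T(a)$.
\end{proof}

\begin{lemma}\label{tri}
If $I_{m-1}(T(a))$ defines a scheme of codimension $3$, then this scheme is obtained from a linear variety by ascending elementary G-biliaisons.
\end{lemma}

\begin{proof}
We allow constant $a_s$ and use induction on $m$. For $m=2$ the scheme is a complete intersection. If $m>2$ and some $a_s$ is constant, the Schur complement of the smallest principal block containing that entry is a smaller matrix of the same shape. So assume $h=\min\deg a_s>0$, and choose general forms $a'_s$ of degree $\deg a_s-h$. One of them is constant, so it suffices to descend from $T(a)$ to $T(a')$.

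Take letters $\alpha_r,\beta_r,\gamma_r$ for $0\leq r\leq m$. Put
$$\Theta_p=\alpha_{p-1}\gamma_{p-2}\alpha_{p-3}\gamma_{p-4}\cdots,\qquad
\Phi_q=\alpha_{q+1}\beta_{q+2}\alpha_{q+3}\beta_{q+4}\cdots,$$
$$g_{pq}=\Theta_p\,\alpha_{p+1}\cdots\alpha_{q-1}\,\Phi_q\qquad(0\leq p<q\leq m),$$
where $\Theta_0=\Phi_m=1$. Substituting $(\alpha_r,\beta_r,\gamma_r)=(a_r,a_{r-1},a_{r+1})$ turns $g_{pq}$ into the minor of $T(a)$ omitting row $p+1$ and column $q$, up to sign. Let $J_s$ be the ideal generated by the $g_{pq}$ when we use $a'$ in place of $a$ for the letters of index $r<s$. Thus $J_0=I_{m-1}(T(a))$ and $J_{m+1}=I_{m-1}(T(a'))$.

We record two consequences of $\hgt J_0=3$. Since $J_0\subseteq(\Theta_r,\alpha_r,\Phi_r)$, each $a_r$ with $r\geq1$ is coprime to $a_{r+1},a_{r+3},\ldots$. Since $J_0$ lies in no ideal $(a_i,a_j)$, some minor avoids any two given forms, so $\hgt J_{m+1}\geq3$.

Assume that $J_s$ is Cohen-Macaulay of height $3$, as $J_0$ is. The $g_{pq}$ with $s\in\{p,q\}$ involve no letter of index $s$. They generate the ideal $\fb=\Phi_s\fa+\Theta_s\fa'\subseteq J_s\cap J_{s+1}$, where
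$$\fa=(\Theta_p\alpha_{p+1}\cdots\alpha_{s-1}:p<s),\qquad \fa'=(\alpha_{s+1}\cdots\alpha_{q-1}\Phi_q:q>s).$$
Here we read $\fa=R$ if $s=0$ and $\fa'=R$ if $s=m$. Note that $\Theta_s\in\fa$ and $\Phi_s\in\fa'$.

{\em The ideal $\fb$ is Cohen-Macaulay of height $2$ and generically a complete intersection.} When proper, $\fa$ and $\fa'$ are the ideals of maximal minors of the first $s-1$ rows of $T(a')$ and of the last $m-s-1$ rows of $T(a)$. They contain the coprime pairs $\Theta_{s-1},\Theta_s$ and $\Phi_s,\Phi_{s+1}$, so they are perfect of height $2$ by the Hilbert-Burch theorem. At a prime of height $2$ each needs at most two generators, since $T(a')$ and $T(a)$ have corank at most $1$ there. As $\Theta_s$ and $\Phi_s$ are coprime, $\fb$ has height at least $2$, and we have the exact sequence $0\to R\to\fa\oplus\fa'\to\fb\to0$ of liaison addition \cite{Sc}. So $\fb$ is perfect of height $2$. By generality of $a'$, no minimal prime of $\fa$ contains $\Phi_s$, and none of $\fa'$ contains $\Theta_s$. So at its minimal primes $\fb$ agrees with $\fa$, $\fa'$ or $(\Theta_s,\Phi_s)$.

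Every other generator has the form $g_{pq}=we_{pq}$ with $w\in\{\alpha_s,\beta_s,\gamma_s\}$. {\em If $e_{pq}$ and $e_{p'q'}$ belong to different letters $w$, their product is in $\fb$.} By left-right symmetry we may assume that $e_{pq}$ belongs to $\beta_s$. Then $s-q$ is positive and even, and $\Phi_s$ divides $e_{pq}$. If $q'>s$, then $e_{p'q'}\in\fa$. If $q'<s$, then $q$ and $q'$ have opposite parity. In that case $e_{pq}e_{p'q'}/\Phi_s$ is divisible by $\Theta_r\alpha_{r+1}\cdots\alpha_{s-1}$, where $r=p$ if $q>q'$ and $r=p'$ otherwise.

Now localize $R/\fb$ at a minimal prime. Some generator $we_{pq}$ of $J_s$ is a unit, so the factors $e_{p'q'}$ belonging to the other two letters vanish. The new value $w'$ of this letter is also a unit. Indeed $a'_s$ and $a'_{s+1}$ are general and do not occur in $\fb$, while $a'_{s-1}$ divides $e_{pq}$ if the letter is $\beta_s$. So $w/w'$ carries the generators of $J_{s+1}$ to those of $J_s$. As in Proposition~\ref{step}, we get
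$$J_s/\fb\cong(J_{s+1}/\fb)(-h).$$

If $J_{s+1}\neq R$, it is Cohen-Macaulay of height $3$ by the depth lemma, and we continue. If $J_{s+1}=R$, then $J_s$ is obtained by a G-biliaison of height $h-1$ from $\fb+(\ell)$, with $\ell$ a general linear form. This ideal defines an arithmetically Cohen-Macaulay scheme of codimension $2$ in a hyperplane. Such a scheme is obtained from a linear variety by ascending biliaisons, by Gaeta's theorem in the form of \cite[Theorem 4.1]{Ha2}.
\end{proof}

\section{Diagonal positions of negative degree}

We end by showing that the exception in Theorem~\ref{main} is needed. Nothing above depends on this section. A small example shows where the induction stops being ascending.

\begin{ex}
Let $x,y$ be variables, let $f,g,h$ be cubes of three other variables, and let
$$M=\begin{pmatrix}0&x&y\\x&f&g\\y&g&h\end{pmatrix}.$$
Then $\hgt I_2(M)=3$. The zero has degree $-1$, so homogeneous operations cannot remove it. Deleting the first row and column gives a biliaison of height $-1$. Deleting another row and column leaves an ideal $I_1(N)$ of height only $2$.
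\end{ex}

To exclude all ascending sequences we use a larger matrix. Let $B$ be a $3\times4$ matrix of variables, and let $C=(z_{ij}^{60})$, where $z_{ij}=z_{ji}$ are ten more variables. Put
$$M=\begin{pmatrix}0&B\\B^T&C\end{pmatrix}.$$
This matrix is graded by $(-29,-29,-29,30,30,30,30)$. Let $f_1,\ldots,f_4$ be the signed maximal minors of $B$, so that $Bf=0$. They generate a prime ideal $P$ of height $2$. The ideal $P^2$ is primary \cite[Corollary 9.18]{BV}, and the relations among its generators $f_if_j$ are generated by linear ones \cite{ABW}.

At any point, the corank of $M$ is $3-\rk B$ plus the corank of the form $C$ on $\ker B$. Hence $V(I_6(M))$ is a proper subset of $V(P)$. By Theorem~\ref{kutz}, $I_6(M)$ defines a symmetric determinantal scheme $X_0\subset\PP^{21}$ of codimension $3$. The $6$-minors of $M$ are the $\pm f_if_j$ together with forms of degrees $65$ and $124$. So $X=X_0$ has the property
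\begin{equation}\tag{$*$}
I_X\text{ and }P^2\text{ agree in all degrees}\leq60.
\end{equation}

\begin{lemma}\label{rigid}
Let $\delta:P^2\to R/P^2$ be a nonzero homogeneous $R$-linear map of degree at most $0$. Then $PR_P$ has generators $x,y$ such that $\delta(x^2)=2x$, $\delta(xy)=y$ and $\delta(y^2)=0$.
\end{lemma}

\begin{proof}
For any generators $x,y$ of $PR_P$, the relations $y\delta(x^2)=x\delta(xy)$ and $y\delta(xy)=x\delta(y^2)$ show that $\delta$ takes values in $P/P^2$. Let $E$ be the conormal bundle of the smooth locus $\{\rk B=2\}$ of $V(P)$. Then $\delta$ induces a map $\bar\delta:S^2E\to E$, which is nonzero since $P^2$ is primary. We claim that $\bar\delta(v^2)$ is a multiple of $v$, for every nonzero $v$ in every fibre.

The fibre of $E$ is dual to $\ker B$. The group $GL_3\times GL_4$ permutes the maps $\delta$ and is transitive on the pairs $(B,v)$. So it is enough to check one pair, for all $\delta$ and all values of the $z_{ij}$. Fix these values and restrict to the matrices
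$$B=\begin{pmatrix}x&y&0&0\\0&w&-u&0\\0&0&w&-u\end{pmatrix},\qquad f=\pm(-yu^2,\ xu^2,\ xuw,\ xw^2)^T.$$
Represent $\delta(f_if_j)$ by a symmetric matrix $Q$ of forms in $P$ of degree at most $6$. After restriction, $Q_{ij}\in(x,yu^2)$ and $BQ\equiv0$ modulo $(x,y)^2$. The last two rows of $B$ give $w^4Q_{22}\equiv u^4Q_{44}$. So the coefficient of $x^0y^1$ in $Q_{44}$ is divisible by $u^2$ and by $w^4$. It has degree at most $5$, hence it is zero. At the point $x=y=0$, $u=w=1$, the fibre of $E$ has basis $x,y$. This proves the claim for $v=f_4=\pm x$.

At the generic point we therefore have $\bar\delta(v^2)=2\xi(v)v$ for a nonzero linear form $\xi$. Choose generators with $\xi(x)=1$ and $\xi(y)=0$, and polarize.
\end{proof}

\begin{thm}
The scheme $X_0$ cannot be obtained from a linear variety by ascending elementary G-biliaisons, even if height zero is allowed.
\end{thm}

\begin{proof}
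Let $X$ satisfy $(*)$, and let $\psi:I_X/I_Y\to(I_{X'}/I_Y)(-h)$ be the isomorphism of an elementary G-biliaison with $h\geq0$. We show that $X'$ satisfies $(*)$. This suffices, since a linear variety does not.

Let $p_1,\ldots,p_{10}$ be the sextics $f_if_j$, and let $p'_i$ be a form of degree $6-h$ representing $\psi(p_i)$. The sums $\sum r_ip'_i$ with $\sum r_ip_i=0$ form an ideal $\fc\subseteq I_Y$ generated in degree $7-h$. By $(*)$ we have $\fc\subseteq P^2$. So $p_i\mapsto p'_i$ defines a map $\delta:P^2\to R/P^2$ of degree $-h$.

Suppose that $\delta\neq0$, and take $x,y$ as in Lemma~\ref{rigid}. We draw two conclusions.
\begin{enumerate}
\item $P\subseteq I_YR_P$. Indeed $I_XR_P=R_P$, so $\psi$ localizes to an endomorphism of the module $A=R_P/I_YR_P$. Thus $p'_i\in P^2A$. The $p'_i$ generate $PR_P$, so $PA=0$ by Nakayama's lemma.
\item The greatest common divisor $g$ of $\fc$ is not in $P^2$. Indeed the relations $y\cdot x^2=x\cdot xy$ and $y\cdot xy=x\cdot y^2$ show that $\fc R_P$ contains $xy$ and $y^2$ modulo $P^3R_P$. These are not both multiples of one element of $P^2$.
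\end{enumerate}
Let $F=g$ if $g\in P$, and $F=gf_1$ otherwise. Then $F\in P\setminus P^2$ and $\deg F\leq10$. By (1), the ideal $J=I_Y:F$ is not contained in $P$.

We claim that $J$ contains a form $G\notin P$ of degree at most $49$. This is clear if $J=R$. Otherwise $J$ is unmixed of height $2$. It contains $g^{-1}\fc$, hence two coprime forms of degree at most $7$, so $\deg J\leq49$. A variety of degree $e$ is cut out as a set by forms of degree $e$. So each minimal prime $\fp$ of $J$ contains a form of degree $\deg\fp$ outside $P$. Raise this form to the multiplicity of $J$ at $\fp$, and let $G$ be the product over all $\fp$.

Now $FG\in I_Y\subseteq I_X$ has degree at most $59$ and is not in $P^2$. This contradicts $(*)$. Therefore $\delta=0$, that is, all $p'_i$ lie in $P^2$.

If $h>0$, then $p'_i=0$ for degree reasons, so $P^2\subseteq I_Y$. The ideal $I_Y$ is Cohen-Macaulay of height $2$ and contains two coprime sextics, so it is generated in degrees at most $11$. By $(*)$ it equals $P^2$, which is not generically Gorenstein. Hence $h=0$. In degrees at most $60$ we then have $I_{X'}=I_Y+(p'_1,\ldots,p'_{10})\subseteq P^2$. Since $X'$ and $X$ have the same Hilbert function, $X'$ satisfies $(*)$.
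\end{proof}

By Theorem~\ref{main}, $X_0$ is nevertheless in the G-biliaison class of a linear variety. An earlier glicci scheme that cannot be reached by ascending G-biliaisons, a set of points in $\PP^3$, is given in \cite[Example 7.7]{HSS}.

\begin{thebibliography}{99}

\bibitem{ABW} K. Akin, D. Buchsbaum, J. Weyman, Resolutions of determinantal ideals: the submaximal minors, Adv. Math. 39 (1981), 1--30.

\bibitem{Br} W. Bruns, The Eisenbud-Evans generalized principal ideal theorem and determinantal ideals, Proc. Amer. Math. Soc. 83 (1981), 19--24.

\bibitem{BV} W. Bruns, U. Vetter, Determinantal rings, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{Go} E. Gorla, The G-biliaison class of symmetric determinantal schemes, J. Algebra 310 (2007), 880--902. We refer to the version arXiv:math/0505414.

\bibitem{Go2} E. Gorla, Symmetric ladders and G-biliaison, arXiv:0809.4337.

\bibitem{GMN} E. Gorla, J. Migliore, U. Nagel, Gr\"obner bases via linkage, arXiv:1008.5314.

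\bibitem{Gr} W. Graham, Nonemptiness of symmetric degeneracy loci, arXiv:math/0305159.

\bibitem{Ha1} R. Hartshorne, Some examples of Gorenstein liaison in codimension three, arXiv:math/0103138.

\bibitem{Ha2} R. Hartshorne, Generalized divisors and biliaison, Illinois J. Math. 51 (2007), 83--98. Numbering as in arXiv:math/0301162.

\bibitem{HSS} R. Hartshorne, I. Sabadini, E. Schlesinger, Codimension 3 arithmetically Gorenstein subschemes of projective $N$-space, arXiv:math/0611478.

\bibitem{IL} B. Ilic, J. M. Landsberg, On symmetric degeneracy loci, spaces of symmetric matrices of constant rank and dual varieties, arXiv:alg-geom/9611025.

\bibitem{Jo} T. J\'ozefiak, Ideals generated by minors of a symmetric matrix, Comment. Math. Helv. 53 (1978), 595--607.

\bibitem{KMMNP} J. Kleppe, J. Migliore, R. M. Mir\'o-Roig, U. Nagel, C. Peterson, Gorenstein liaison, complete intersection liaison invariants and unobstructedness, Mem. Amer. Math. Soc. 154 (2001), no. 732.

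\bibitem{Ku} R. Kutz, Cohen-Macaulay rings and ideal theory in rings of invariants of algebraic groups, Trans. Amer. Math. Soc. 194 (1974), 115--129.

\bibitem{Sc} P. Schwartau, Liaison addition and monomial ideals, Ph.D. thesis, Brandeis University, 1982.

\bibitem{So} S. Somasundaram, Gorenstein linkage of ideals and doubly layered filtrations of MCM modules, arXiv:2611.21901.

\end{thebibliography}

\end{document}
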